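\documentclass[12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\diffspec}{\operatorname{Spec^\Delta}}
\newcommand{\poly}[2]{#1^{\{#2\}}}
\newcommand{\diffht}{\operatorname{ht^{\Delta}}}
\newcommand{\type}{\operatorname{type^\Delta}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the differential Special Chain Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Smirnov's Special Chain
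Theorem for ordinary differential polynomial rings. A single chain
construction covers all differential types and all heights, finite or
infinite. It also shows that the base ring need not have finite
differential type.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Differential prime ideals can form infinite descending chains even in
the ring of differential polynomials in one variable over a field.
For this reason, Johnson's differential Krull dimension~\cite{J}
counts gaps in a chain rather than single inclusions. A gap of the
first level contains an infinite descending chain, a gap of the
second level contains an infinite succession of gaps of the first
level, and so on. The highest level occurring in a ring is its
differential type, and the differential height of a prime counts the
gaps of that level below it.

In commutative algebra, heights in a polynomial ring are governed by
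Jaffard's Special Chain Theorem~\cite{Jaf}; see
also~\cite[Theorem~1]{BHMR}. Smirnov~\cite[Theorem~29]{Sm} established
its differential counterpart. Let $R$ be an ordinary differential
ring of finite differential type whose differential primes have
residue fields of characteristic zero. If a differential prime $\fp$
of $R\{z_1,\ldots,z_n\}$ lies over $\fq$, then
$$
\diffht \fp=\diffht \fq\{z_1,\ldots,z_n\}
+\diffht \fp/\fq\{z_1,\ldots,z_n\}.
$$
The proof in~\cite{Sm} is the only one we know of. It passes through
eight auxiliary statements, distinguishes cases according to the types
of $R$ and of the polynomial ring, and treats infinite height
separately. It also relies on Johnson's dimension theorem~\cite{J}, a
result of Rosenfeld~\cite{Ros}, and the Ritt--Raudenbush basis theorem.

We prove the same formula, without the assumption on the type
(Theorem~\ref{SCT}), from two lemmas and one proposition. Apart from
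the correspondence of primes under quotients and localizations, the
only fact used is that a finitely generated algebra over a field has
finite Krull dimension. The idea is to replace the members of a chain,
from the top down, by the extensions of their contractions. If this
replacement destroys a gap, then the new upper end of the gap contains
its old lower end (Lemma~\ref{exchange}). At that point we stop and
follow the rest of the old chain. The level of the gaps is fixed in
advance, so the types of different rings never have to be compared.

Several ingredients come from earlier work. The use of extended primes
to improve a chain goes back to~\cite{Jaf}, and the reduction to one
variable follows~\cite{BHMR} and~\cite{Sm}. Lemma~\ref{field} is
known: it is essentially~\cite[Lemma~19]{Sm}, where it is deduced
from~\cite{Ros} and~\cite{J}. We prove it directly by the classical
computation with separants~\cite{Ritt}. The argument for the first
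level in Lemma~\ref{exchange} occurs in the proof
of~\cite[Lemma~21]{Sm}. What is new is the form of that lemma for all
levels, and the chain construction based on it.

Section~\ref{sec1} contains the definitions and the lemma on
polynomials over a field. We treat one variable over a ring in
Section~\ref{sec21} and deduce the theorem in Section~\ref{sec22}.

\section{Basic definitions and properties}\label{sec1}

Throughout, a differential ring is a commutative ring with identity
and one derivation, and \emph{prime} means differential prime ideal.
The set of primes of $S$ is $\diffspec S$, and $k(\fp)$ is the
fraction field of $S/\fp$. We write
$\poly{R}{n}=R\{z_1,\ldots,z_n\}$ and $\poly{\fq}{n}=\fq\poly{R}{n}$.
The latter ideal consists of the differential polynomials with
coefficients in $\fq$, and it is prime when $\fq$ is.

Following~\cite{Sm}, we call $R$ \emph{standard} if $k(\fq)$ has
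characteristic zero for all $\fq\in\diffspec R$. This property passes
to $\poly{R}{n}$, because $k(\fp)$ contains $k(\fp\cap R)$.

\begin{definition}\label{gap}
Let $\fa,\fb$ be primes of a differential ring $S$. Write
$\fa\succ_0\fb$ if $\fa\supsetneq\fb$. For an integer $d\ge1$, write
$\fa\succ_d\fb$ if there is an infinite sequence
$$
\fa=\fa_0\succ_{d-1}\fa_1\succ_{d-1}\fa_2\succ_{d-1}\cdots
$$
of primes containing $\fb$. Write $\fa\succ_\infty\fb$ if
$\fa\succ_d\fb$ for all finite $d$. When $\fa\succ_d\fb$, we call this
pair a \emph{$d$-gap}.

For $\fa\supseteq\fb$, the gap measure $\mu(\fa,\fb)$ is the largest
$d\le\infty$ with $\fa\succ_d\fb$, or $0$ if $\fa=\fb$. The
\emph{differential type} $\type S$ is the supremum of the values of
$\mu$.
\end{definition}

Induction on $d$ shows that a $(d+1)$-gap is a $d$-gap, and that for
primes $\tilde\fa,\fa,\fb,\tilde\fb$ we have
\begin{equation}\label{widen}
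\tilde\fa\supseteq\fa\succ_d\fb\supseteq\tilde\fb
\quad\Longrightarrow\quad \tilde\fa\succ_d\tilde\fb .
\end{equation}
For~\eqref{widen}, replace the first term of the defining sequence by
$\tilde\fa$.

\begin{definition}\label{height}
Let $1\le d\le\infty$, and let $\fa\supseteq\fb$ be primes of $S$.
Denote by $h_d(\fa)$ the supremum of the integers $k\ge0$ for which
there is a chain of primes
$$
\fa\supseteq\fa_0\succ_d\fa_1\succ_d\cdots\succ_d\fa_k .
$$
Define $h_d(\fa/\fb)$ in the same way, requiring also that
$\fa_k\supseteq\fb$. If $t=\type S\ge1$, the \emph{differential
heights} are
$$
\diffht\fa=h_t(\fa),\qquad \diffht\fa/\fb=h_t(\fa/\fb).
$$
\end{definition}

These are the notions of~\cite[Definitions~1 and~2]{Sm}, since
$\mu(\fa,\fb)$ depends only on the primes between $\fa$ and $\fb$, and
$\mu\ge t$ is equivalent to $\mu=t$. As in~\cite{Sm}, the relative
height is taken with respect to the type of the whole ring.

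By~\eqref{widen}, an inclusion in a chain can be absorbed into an
adjacent gap. Thus any finite descending chain starting at $\fa$, of
whose steps $k$ are $d$-gaps, shows that $h_d(\fa)\ge k$. The same
holds for relative heights. Joining two chains, we obtain for
$\fa\supseteq\fb\supseteq\fc$
\begin{equation}\label{join}
h_d(\fb)+h_d(\fa/\fb)\le h_d(\fa),\qquad
h_d(\fb/\fc)+h_d(\fa/\fb)\le h_d(\fa/\fc).
\end{equation}
All heights are allowed to be infinite; we shall never subtract them.

\begin{lemma}\label{field}
Let $K$ be a differential field of characteristic zero.
\begin{itemize}
\item[a)] Every nonzero prime $\fp$ of $K\{z\}$ satisfies
$\fp\succ_1 0$.
\item[b)] Every infinite chain $\fp_0\supsetneq\fp_1\supsetneq\cdots$
of primes of $K\{z\}$ has zero intersection.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\fp$ be a nonzero prime, and choose a nonzero $f\in\fp$ of least
total degree. Let $z^{(r)}$ be the highest derivative occurring in
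$f$, and put $s=\partial f/\partial z^{(r)}$. Then $s\ne0$ because
the characteristic is zero, and $s\notin\fp$ because $\deg s<\deg f$.
By the chain rule,
$$
f^{(j)}-s\,z^{(r+j)}\in K[z,z',\ldots,z^{(r+j-1)}]\qquad(j\ge1).
$$
This triangular change of variables shows that $B=K\{z\}[1/s]$ is a
polynomial ring in the variables $f',f'',\ldots$ over the finitely
generated $K$-domain $B_0=K[z,z',\ldots,z^{(r)}][1/s]$.

a) The ideals $(f^{(k)},f^{(k+1)},\ldots)B$, $k\ge1$, therefore form a
strictly descending chain of differential primes inside $\fp B$. Their
contractions to $K\{z\}$ form such a chain inside $\fp$.

b) Suppose that the prime $\fp=\bigcap_i\fp_i$ is nonzero, and
construct $f$, $s$, $B$ for it as above. For large $i$ we have
$s\notin\fp_i$, so these $\fp_i$ give an infinite chain of primes in
$B/\fp B$. But all $f^{(j)}$ lie in $\fp$, so $B/\fp B$ is a quotient
of $B_0$ and has finite Krull dimension. This is a contradiction.
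\end{proof}

\section{Special Chain Theorem}\label{sec2}

\subsection{Auxiliary lemmas}\label{sec21}

In this subsection $A$ is a standard differential ring. For a prime
$\fa$ of $A\{z\}$, put
$$
\fa^*=(\fa\cap A)\{z\}.
$$
This is a prime contained in $\fa$, and $\fa\mapsto\fa^*$ preserves
inclusions. For $\fq\in\diffspec A$, taking preimages under
$A\{z\}\to k(\fq)\{z\}$ identifies the ordered set of primes of
$k(\fq)\{z\}$ with that of the primes of $A\{z\}$ lying over $\fq$.
The zero ideal corresponds to $\fq\{z\}$. Hence Lemma~\ref{field}
gives two facts about primes of $A\{z\}$.
\begin{itemize}
\item[(F1)] If $\fa\ne\fa^*$, then $\fa\succ_1\fa^*$.
\item[(F2)] If $\fa_0\supsetneq\fa_1\supsetneq\cdots$ is an infinite
chain and all $\fa_i^*$ coincide, then $\bigcap_i\fa_i=\fa_0^*$.
\end{itemize}

The next lemma describes what happens when the operation
$\fa\mapsto\fa^*$ destroys a gap.

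\begin{lemma}\label{exchange}
Let $1\le d\le\infty$, and let $\fa,\fb$ be primes of $A\{z\}$ such
that $\fa\succ_d\fb$ but $\fa^*\not\succ_d\fb^*$. Then
$\fa^*\supseteq\fb$. If $d\ge2$, then moreover $\fa^*\succ_d\fb$.
\end{lemma}
\begin{proof}
For finite $d$ we argue by induction. Choose a sequence
$\fa=\fa_0\succ_{d-1}\fa_1\succ_{d-1}\cdots$ of primes containing
$\fb$. Then $\fa^*=\fa_0^*\supseteq\fa_1^*\supseteq\cdots$ is a
sequence of primes containing $\fb^*$.

Let $d=1$. Since $\fa^*\not\succ_1\fb^*$, the second sequence is
constant from some index $j$ on. By (F2),
$$
\fb\subseteq\bigcap_{i\ge j}\fa_i=\fa_j^*\subseteq\fa^*.
$$

Let $d\ge2$. Since $\fa^*\not\succ_d\fb^*$, there is $j\ge1$ with
$\fa_{j-1}^*\not\succ_{d-1}\fa_j^*$. The induction hypothesis gives
$\fa_{j-1}^*\supseteq\fa_j$. The tail $\fa_j,\fa_{j+1},\ldots$ shows
that $\fa_j\succ_d\fb$. Thus
$\fa^*\supseteq\fa_{j-1}^*\supseteq\fa_j\succ_d\fb$, and
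$\fa^*\succ_d\fb$ by~\eqref{widen}.

Finally, if the hypothesis holds for $d=\infty$, then it holds for all
large finite $d$, and hence so does the conclusion.
\end{proof}

\begin{proposition}\label{onevar}
For every prime $\fp$ of $A\{z\}$ and every $1\le d\le\infty$,
$$
h_d(\fp)=h_d(\fp^*)+h_d(\fp/\fp^*).
$$
If $\fp\ne\fp^*$, both sides are equal to $h_d(\fp^*)+\varepsilon$,
where $\varepsilon=1$ for $d=1$ and $\varepsilon=0$ for $d\ge2$.
\end{proposition}
\begin{proof}
We may assume that $\fp\ne\fp^*$. By (F1) and~\eqref{join},
$$
h_d(\fp^*)+\varepsilon\le h_d(\fp^*)+h_d(\fp/\fp^*)\le h_d(\fp).
$$
It remains to show that $k\le h_d(\fp^*)+\varepsilon$ for every chain
$$
\fp\supseteq\fp_0\succ_d\fp_1\succ_d\cdots\succ_d\fp_k .
$$
If $\fp_{j-1}^*\succ_d\fp_j^*$ for all $1\le j\le k$, then
$k\le h_d(\fp^*)$. Otherwise, let $j$ be the first index for which
this fails. By Lemma~\ref{exchange}, we have the chain
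$$
\fp^*\supseteq\fp_0^*\succ_d\cdots\succ_d\fp_{j-1}^*
\;\supseteq\;\fp_j\succ_d\cdots\succ_d\fp_k .
$$
It displays $k-1$ gaps. If $d\ge2$, the step from $\fp_{j-1}^*$ to
$\fp_j$ is one more $d$-gap, by the same lemma. In either case
$k\le h_d(\fp^*)+\varepsilon$.
\end{proof}

\subsection{The main theorem and a corollary}\label{sec22}

\begin{theorem}[Special Chain Theorem]\label{SCT}
Let $R$ be a standard ordinary differential ring of arbitrary
differential type, and let $n\ge1$. If $\fp\in\diffspec\poly{R}{n}$
and $\fq=\fp\cap R$, then
$$
\diffht\fp=\diffht\poly{\fq}{n}+\diffht\fp/\poly{\fq}{n}.
$$
\end{theorem}
\begin{proof}
Put $S=\poly{R}{n}$ and $t=\type S$. The primes
$\poly{\fq}{n}+(z_1^{(k)},z_1^{(k+1)},\ldots)$, $k\ge0$, form a
strictly descending chain. So $1\le t\le\infty$, and $\diffht=h_t$
on $S$. Consider the primes
$$
\fp_i=(\fp\cap R\{z_1,\ldots,z_i\})S,\qquad
\poly{\fq}{n}=\fp_0\subseteq\fp_1\subseteq\cdots\subseteq\fp_n=\fp .
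$$
Fix $1\le i\le n$, and view $S$ as $A\{z_i\}$ over the standard ring
$A=R\{z_j:j\ne i\}$. The ideal $\fp_i\cap A$ consists of the
differential polynomials in $z_{i+1},\ldots,z_n$ with coefficients in
$\fp\cap R\{z_1,\ldots,z_{i-1}\}$. Hence $\fp_i^*=\fp_{i-1}$, and
Proposition~\ref{onevar} gives
$$
h_t(\fp_i)=h_t(\fp_{i-1})+h_t(\fp_i/\fp_{i-1}).
$$
Substituting these equalities successively and using~\eqref{join}, we
get
$$
h_t(\fp)=h_t(\fp_0)+\sum_{i=1}^n h_t(\fp_i/\fp_{i-1})
\le h_t(\fp_0)+h_t(\fp/\fp_0)\le h_t(\fp).
$$
Therefore equality holds throughout.
\end{proof}

The same argument makes the contribution of the fiber explicit.

\begin{corollary}\label{explicit}
In the setting of Theorem~\ref{SCT}, let $\delta$ be the differential
transcendence degree of $k(\fp)$ over $k(\fq)$. Then
$$
\diffht\fp=
\begin{cases}
\diffht\poly{\fq}{n}+(n-\delta) & \text{if } \type\poly{R}{n}=1,\\
\diffht\poly{\fq}{n} & \text{if } \type\poly{R}{n}\ge2.
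\end{cases}
$$
\end{corollary}
\begin{proof}
Keep the notation of the previous proof, and let $\bar z_i$ be the
image of $z_i$ in $k(\fp)$. We have $\fp_i=\fp_{i-1}$ exactly when
$\bar z_i$ is differentially transcendental over
$k(\fq)\langle\bar z_1,\ldots,\bar z_{i-1}\rangle$. In characteristic
zero, differential transcendence degree is additive in towers of
differential fields~\cite[Chapter~II, \S9]{K}, so this happens for
exactly $\delta$ indices. For each of the other $n-\delta$ indices,
Proposition~\ref{onevar} with $d=t$ gives
$h_t(\fp_i)=h_t(\fp_{i-1})+\varepsilon$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{SCT} uses only that $t\ge1$. Hence the
formula holds with $h_d$ in place of $\diffht$ for every
$1\le d\le\infty$. The restriction to one derivation is essential for
the method. With two derivations, the primes
$[\partial_2z,\partial_1^kz]$, $k\ge1$, of $K\{z\}$ form a strictly
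descending chain with nonzero intersection, so
Lemma~\ref{field}\,b) fails.
\end{remark}

\end{document}
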